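\documentclass[12pt,oneside]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newproof{proof}{Proof}
\newproof{pog}{Proof of Theorem \ref{general}}
\newproof{pot}{Proof of Theorem \ref{main}}
\newproof{poc}{Proof of Corollaries \ref{modp4} and \ref{sixtyfour}}

\def\la{\lambda}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\ord{\operatorname{ord}_p}

\begin{document}

\title{Supercongruences, Complex Multiplication and the Elliptic Trilogarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kibelbek, Long, Moss, Sheller and Yuan evaluated $\sum_{k\le (p-1)/2}((1/2)_k/k!)^3\la^k$ modulo $p^2$ at CM values of $\la$. They conjectured Atkin and Swinnerton-Dyer congruences modulo $p^{2s}$ for the sums up to $(mp^s-1)/2$. We show that the error in these congruences is the product of $(mp^s)^3$, the last term of the sum, and a $p$-adic analytic function of $mp^s$. The value of this function at zero is $\la$ times the average of an elliptic trilogarithm over the $p$-torsion of a formal group. For $p\ge5$ this gives congruences modulo $p^{4s}$ at ordinary primes, congruences modulo $p^{4s-2}$ at supersingular primes, and an evaluation of the original sum modulo $p^4$. It also shows that $p^{3s}$ is the best modulus at ordinary primes when no correction term is allowed.
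\end{abstract}

\maketitle

\section{Introduction}

Write $(a)_k=a(a+1)\cdots(a+k-1)$ and $A_k=((\frac12)_k/k!)^3$. For an odd positive integer $n$, we consider the truncated hypergeometric series and its last term
\[
S_n(\la):={}_3F_2\left(\begin{array}{c}\frac12,\frac12,\frac12\\ 1,1\end{array};\la\right)_{\frac{n-1}2}=\sum_{k=0}^{\frac{n-1}2}A_k\la^k,
\qquad T_n(\la):=A_{\frac{n-1}2}\la^{\frac{n-1}2}.
\]
Throughout, $p$ is an odd prime. These sums are governed by the curve $E_\la: y^2=(x-1)(x^2-\frac1{1-\la})$. Suppose that $\la\in\Z_p$ and that $E_\la$ has complex multiplication (CM) and good reduction at $p$. If $p$ is ordinary, let $\alpha_{p,\la}$ be the unit root of Frobenius and put
\[
\gamma_{p,\la}=\left(\frac{1-\la}{p}\right)\alpha_{p,\la}^2 .
\]
Using a theorem of Coster and Van Hamme \cite{CvH}, Kibelbek, Long, Moss, Sheller and Yuan \cite[Theorem 2]{KLMSY} proved that $S_p(\la)$ is congruent modulo $p^2$ to $\gamma_{p,\la}$ at ordinary primes and to $0$ at supersingular primes.\footnote{We follow the 2012 version of \cite{KLMSY}. Its statements have the symbol $(\frac{\la-1}p)$, while its Section 3 also uses $(\frac{1-\la}p)$. The case $\la=-1$, $p=3$ shows that the latter is the right one.} They conjectured that $S_{mp^s}\equiv\gamma_{p,\la}S_{mp^{s-1}}\pmod{p^{2s}}$ at ordinary primes.

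The modulus for $S_p$ has since been raised to $p^3$. Long and Ramakrishna \cite{LR} treated $\la=1$ and $\la=-\frac18$. Beukers \cite{Beukers} treated CM values at split primes by means of modular forms; see also Sun and Ye \cite{SunYe}. For longer sums with $\la=m=1$, Swisher \cite[(H.3)]{Swisher} conjectured the moduli $p^{3s}$ and $p^{3s-1}$ at ordinary and supersingular primes respectively. Pineda Montoya \cite{PM} proved power series congruences modulo $p^{2s}$ for a class of series containing this one, truncated at $mp^s-1$.

In this paper we compute the term at which these congruences fail. Put
\[
\la=4\mu(1-\mu),\qquad \xi=1-2\mu=\sqrt{1-\la}.
\]
Then $E_\la$ is a quadratic twist of the Legendre curve $L_\mu:y^2=x(x-1)(x-\mu)$. Its $j$-invariant is $64(4-\la)^3/\la^2$, so every CM value $\la$ is a unit in the ring $\cO$ of integers of $\overline\Q_p$. For any unit $\la$, the function $t=(x-\mu)^{-1/2}$ is a parameter of the formal group $\widehat L_\mu$, and
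\[
\omega=\frac{dx}{2y}=dz,\qquad z=\int_0^t\frac{dt}{\sqrt{1-\xi t^2-\la t^4/4}}.
\]
The inverse series is the Jacobi elliptic function
\[
t=\operatorname{sd}(z\mid\mu)=\sum_{k\text{ odd}}e_k(\xi)\frac{z^k}{k!},
\]
with $e_1=1$, $e_3=-\xi$, $e_5=1-4\la$ and $e_7=-\xi(1-34\la)$. Our elliptic trilogarithm is its third primitive
\[
\Lambda=\int_0\!\int_0\!\int_0 t\;dz\,dz\,dz,
\]
\emph{regarded as a power series in $t$}. The coefficient of $t^j$ has $p$-adic absolute value at most $j^3$, so $\Lambda$ converges at every point of $\widehat L_\mu$.

Let $C$ be a finite subgroup of $\widehat L_\mu$, of order $p^r$. Up to sign, there is a unique isogeny $\pi_C:L_\mu\to L_{\mu_C}$ with kernel $C$ that sends $(0,0)$ to $(0,0)$ and $(1,0)$ to $(1,0)$. Write $\pi_C^*\omega=\kappa_C\,\omega$, and define
\[
\la_C=4\mu_C(1-\mu_C),\qquad \gamma_C=\Bigl(\frac{p^r}{\kappa_C}\Bigr)^2,\qquad \cL_C=\frac{\la}{p^r}\sum_{P\in C}\Lambda(P).
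\]

\begin{theorem}\label{general}
Let $\la$ be any unit of $\cO$ and let $C\subset\widehat L_\mu$ be a subgroup of order $p^r$. There is a constant $c$ such that for all $n=mp^s$ with $m$ odd and $s\ge r$,
\[
S_n(\la)\equiv\gamma_C\,S_{n/p^r}(\la_C)+\cL_C\,n^3T_n(\la)\pmod{p^{4s-c}\cO}.
\]
\end{theorem}

This applies to every CM value at every odd prime, including primes that ramify in the CM field or divide the conductor. In the setting of \cite{KLMSY} we can specify the constant. Write $\cL_p(\la)$ for $\cL_C$ when $C$ is the full $p$-torsion $\widehat L_\mu[p]$ of the formal group. We allow $\la=1$ by setting $E_1=L_{1/2}$ and $\gamma_{p,1}=\alpha_{p,1}^2$.

\begin{theorem}\label{main}
Let $p\ge5$, and let $\la\in\Z_p$ be such that $E_\la$ has CM and good reduction at $p$. Let $n=mp^s$ with $m$ odd.

a) If $p$ is ordinary, then $\cL_p(\la)\in\Z_p$, and for $s\ge1$
\[
S_n(\la)\equiv\gamma_{p,\la}\,S_{n/p}(\la)+\cL_p(\la)\,n^3T_n(\la)\pmod{p^{4s}}.
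\]

b) If $p$ is supersingular, then $\cL_p(\la)\in p^{-1}\Z_p$, and for $s\ge2$
\[
S_n(\la)\equiv p^2S_{n/p^2}(\la)+\cL_p(\la)\,n^3T_n(\la)\pmod{p^{4s-2}}.
\]
For $p=3$ the same holds with both moduli divided by $3$, and with $\cL_3(\la)\in\frac19\Z_3$ in b).
\end{theorem}

Dropping the correction term gives the conjecture of \cite{KLMSY} modulo $p^{3s}$ for every odd $p$, and Swisher's moduli for $p\ge5$. Theorem \ref{main} comes from an exact identity, Theorem \ref{exact}, which also covers $\la\notin\Z_p$.

At ordinary primes the correction term is easy to compute. Let $P_N$ denote the $N$th Legendre polynomial.

\begin{corollary}\label{modp4}
Under the hypotheses of Theorem \ref{main} a), with $p\ge5$,
\[
\sum_{k=0}^{\frac{p-1}2}\left(\frac{(\frac12)_k}{k!}\right)^3\la^k\equiv\gamma_{p,\la}-p^3\la^{\frac{p+1}2}\,\frac{e_{p-4}(\sqrt{1-\la})}{P_{\frac{p-1}2}(\sqrt{1-\la})}\pmod{p^4}.
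\]
\end{corollary}

For $\la=64$ this reads as follows.

\begin{corollary}\label{sixtyfour}
If $p=x^2+7y^2>7$ is prime and $a_p=4x^2-2p$, then
\[
\sum_{k=0}^{\frac{p-1}2}\binom{2k}k^3\equiv a_p-\frac{p^2}{a_p}-64p^3\,\frac{e_{p-4}(\sqrt{-63})}{P_{\frac{p-1}2}(\sqrt{-63})}\pmod{p^4}.
\]
\end{corollary}

For $p=11$, both sides are $236$ modulo $11^4$. In \S\ref{corollaries} we also evaluate $S_p$ modulo $p^4$ at supersingular primes, and show that the exponent $3s$ cannot be raised without the correction term.

Several ideas used here have antecedents. The number $e_{p-4}$ plays the part of the Euler number $E_{p-3}$ in Z.-W. Sun's congruence modulo $p^4$ for $\sum(-1)^k(4k+1)A_k$ \cite{ZWSun}. Men\dj u\v si\'c and Pineda Montoya \cite{MPM} proved an identity of the same shape as Theorem \ref{exact} for five families of Ramanujan-type weighted sums of $(4k)!/k!^4$, by a different method. The substitution $q\mapsto q^p$ goes back to Dwork \cite{Dwork} and underlies \cite{Beukers}. Sums of polylogarithms over torsion points give $p$-adic $L$-values in the work of Coleman \cite{Coleman}; for the elliptic case see \cite{BKT}. At ordinary primes, formula \eqref{Eis} below shows that $\cL_p(\la)/\sqrt\la$ is a value of a $p$-adic Eisenstein series of weight $-2$, of the kind from which Katz builds $p$-adic $L$-functions \cite{KatzEis}.

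\section{Frobenius congruences of a family of truncated hypergeometric series}\label{frobenius}

Let $R$ be the $p$-adic completion of $\Z_p[\mu,1/\la]$. Let $H$ be the first de Rham cohomology of the Legendre family over $R$, with Gauss--Manin connection $\nabla$. The classes of $\omega$ and $\eta=-\frac12(x-\mu)\omega$ form a basis. With $\partial=\mu(1-\mu)\frac d{d\mu}$, the Picard--Fuchs equation is
\begin{equation}\label{PF}
\nabla_\partial\,\omega=\eta,\qquad\nabla_\partial\,\eta=\tfrac14\mu(1-\mu)\,\omega .
\end{equation}
In particular $\omega\wedge\eta$ is horizontal, so it is a constant multiple of the fundamental class. Let $M=\operatorname{Sym}^2H$, and let $\|\cdot\|$ be the norm on $M[1/p]$ with unit ball $M$. For a function $S$, put
\begin{equation}\label{vS}
v(S)=S\,\eta^2-(\partial S)\,\omega\eta+\left(\tfrac12\partial^2S-\tfrac\la{16}S\right)\omega^2 .
\end{equation}
By \eqref{PF}, this is the only element with $\eta^2$-coordinate $S$ whose derivative is a multiple of $\omega^2$, and
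\begin{equation}\label{ODE}
\nabla_\partial\,v(S)=\tfrac12\left(\partial^3S-\tfrac\la4\partial S-\tfrac{\xi\la}8S\right)\omega^2 .
\end{equation}
Since $\partial\la=\xi\la$ and $\partial\xi=-\la/2$, the operator in parentheses sends $\la^k$ to $\xi(k^3\la^k-(k+\frac12)^3\la^{k+1})$. For $v_n:=v(S_n)$ the sum telescopes, and
\begin{equation}\label{tele}
\nabla v_n=-\frac{n^3}{16}\,T_n\,\omega^2\,d\la .
\end{equation}

We use three standard facts on the Frobenius structure of $H$; see \cite{KatzDwork} for the first and \cite{BO,Ogus} for the others. Write $\nabla_\mu$ for $\nabla_{d/d\mu}$.

(F1) Each lift $\sigma$ of Frobenius to $R$ gives a horizontal $\sigma$-linear map $\phi_\sigma:H\to H$. It multiplies $\omega\wedge\eta$ by $p$, sends $\omega$ into $pH$, and acts on $H/(pH+R\omega)$ through the Hasse invariant. For two lifts,
\[
\phi_{\sigma'}(v)=\sum_{k\ge0}\frac{(\sigma'\mu-\sigma\mu)^k}{k!}\,\phi_\sigma(\nabla_\mu^kv).
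\]
We write $\phi_0,\phi_1$ for the maps given by $\sigma_0\mu=\mu^p$ and $\sigma_1\mu=1-(1-\mu)^p$.

(F2) For every $v$ and every $\rho<1$, we have $\rho^k\|\nabla_\mu^kv/k!\|\to0$.

(F3) Let $\mu_0,\mu_1\in\cO$ be points with $\la_0,\la_1$ units and $|\mu_1-\mu_0^p|<1$. The Frobenius morphism between the reduced curves induces a linear map of fibres $\Phi:H_{\mu_1}[1/p]\to H_{\mu_0}[1/p]$, given by
\[
\Phi(v(\mu_1))=\sum_{k\ge0}\frac{(\mu_1-\mu_0^p)^k}{k!}\,(\phi_0\nabla_\mu^kv)(\mu_0).
\]
The maps induced by morphisms of reduced curves are compatible with composition, and the reduction of an isogeny $\pi$ induces $\pi^*$.

The two Taylor formulas and (F2) hold on $M$ as well as on $H$.

Our aim is to compare $v_{p\nu}$ with $\Phi v_\nu$ as a function of the odd positive integer $\nu$. For a $p$-adically complete torsion-free module $V$, let $\cA(V)$ consist of the functions given by a series
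\[
f(\nu)=\sum_{j\ge0}f_j\nu^j,\qquad f_0\in V,\quad f_j\in pV\ \ (j\ge1),\quad f_j\to0 .
\]
Such a function satisfies $f(\nu)\equiv f(0)\pmod{p\nu V}$, and products of such functions are of the same kind. Let $\chi$ be the nontrivial character modulo $4$.

\begin{lemma}\label{ratio}
We have
\[
\varrho_\nu(\la,\la'):=\frac{T_\nu(\la')}{T_{p\nu}(\la)}=a(\nu)\,\la^{-\frac{p-1}2}\left(\frac{\la'}{\la^p}\right)^{\frac{\nu-1}2},
\]
where $a\in\cA(\Z_p)$ and $a(0)=\chi(p)$.
\end{lemma}

\begin{proof}
Here $a(\nu)=A_{(\nu-1)/2}/A_{(p\nu-1)/2}$. Now $A_{(n-1)/2}$ is the product of $(j/(n-j))^3$ over odd $j<n$. Hence $a(\nu)=\chi(p)\prod_j(1-p\nu/j)^3$, where $j$ runs over the $\nu(p-1)/2$ odd integers in $(0,p\nu)$ prime to $p$. Apart from those below $p$, these are the numbers $i+2pl$ with $i$ odd, $|i|<p$ and $1\le l\le N=\frac{\nu-1}2$. We have
\[
\sum_{l=1}^N(i+2pl)^{-k}=\sum_{d\ge0}\binom{-k}d i^{-k-d}(2p)^d\sum_{l=1}^Nl^d .
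\]
Since $(d+1)!\sum_{l\le N}l^d\in\Z[N]$ and $\ord((d+1)!)\le d/2$, each $\sum_jj^{-k}$ lies in the ring $\Z_p\langle\nu\rangle$ of series with coefficients tending to zero. So the logarithm of the product lies in $p\nu\Z_p\langle\nu\rangle$, and the product lies in $1+p\nu\Z_p\langle\nu\rangle$. \qed
\end{proof}

For a unit $\la$, it follows that $\varrho_\nu$ belongs to $\cA$ when $\la'\equiv\la^p\pmod p$. If only $|\la'-\la^p|<1$, then $\varrho_\nu$ is still a Lipschitz function of $\nu\in\Z_p$, by the binomial series and the inequality
\begin{equation}\label{binom}
\left|\binom Nl-\binom{N'}l\right|\le l\,|N-N'|\qquad(N,N'\in\Z_p).
\end{equation}
Its value at zero is $\varrho_0=\chi(p)\la^{-(p-1)/2}(\la'/\la^p)^{-1/2}$, with the square root near $1$. The lemma also gives $A_{(p^s-1)/2}\equiv\chi(p)^s\pmod p$, so $T_{p^s}(\la)$ is a unit.

\begin{lemma}\label{taylor}
For $k\ge1$ put
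\[
B_k(\nu)=\frac{\phi_0(\nabla_\mu^kv_\nu)}{k!\,(p\nu)^3\,T_{p\nu}}.
\]
Then $3p^kB_k$ lies in $\cA(M)$ and tends to zero as $k\to\infty$. Moreover, for each $\rho<1$ there is a constant $c_\rho$ with $\rho^k\|B_k(\nu)-B_k(\nu')\|\le c_\rho|\nu-\nu'|$ for all $k,\nu,\nu'$.
\end{lemma}

\begin{proof}
By \eqref{tele}, $\nabla_\mu^kv_\nu=\nu^3T_\nu b_k$, where $b_k\in M[\nu]$ is given by
\[
b_1=-\tfrac\xi4\,\omega^2,\qquad b_{k+1}=\nabla_\mu b_k+\tfrac{2(\nu-1)\xi}\la\,b_k .
\]
Thus $3p^kB_k=\varrho_\nu(\la,\sigma_0\la)\cdot(3p^{k-3}/k!)\,\phi_0(b_k)$. We have
\[
b_1\in R\omega^2,\qquad b_2\in\omega H+\nu R\omega^2,\qquad b_3\in M+\nu\,(\omega H)[\nu].
\]
As $\phi_0\omega\in pH$, the first claim holds for $k\le3$. For $k\ge4$ it holds because $3p^{k-3}/k!$ is divisible by $p$ and tends to zero.

For the second claim, put $N=\frac{\nu-1}2$. Leibniz's rule gives
\[
\frac{b_k}{(k-1)!}=\sum_{i+j=k-1}c_i(N)\frac{\nabla_\mu^jb_1}{j!},
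\]
where $c_i(N)$ is the coefficient of $X^i$ in $(\la(\mu+X)/\la(\mu))^N$. This coefficient is an $R$-linear combination of the $\binom Nl$ with $l\le i$. By \eqref{binom},
\[
\|B_k(\nu)-B_k(\nu')\|\le p^3k^2\,|\nu-\nu'|\max_{j<k}\|\nabla_\mu^jb_1/j!\|,
\]
and (F2) finishes the proof. \qed
\end{proof}

We also need Dwork's description of Frobenius at a cusp \cite{Dwork}, and we include the short proof. Let $\cE$ be the $p$-adic completion of $\Z_p((u))$, and let $\theta={}_2F_1(\frac12,\frac12;1;u)\in\Z_p[[u]]^\times$. Clausen's formula says that $\theta^2=\sum_kA_k(4u(1-u))^k$.

\begin{lemma}\label{cusp}
Let $\omega,\eta$ be a basis of an $\cE$-module with connection, satisfying \eqref{PF} with $u$ in place of $\mu$. Let $\phi$ be a horizontal endomorphism that is semilinear for $u\mapsto u^p$ and multiplies $\omega\wedge\eta$ by $p$. Then the matrix of $\phi$ has entries in $\Z_p[[u]]$, and $\phi$ fixes $v(\theta^2)$.
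\end{lemma}

\begin{proof}
Put $\omega_0=\omega/\theta$ and $\eta_0=\theta\eta-(\partial\theta)\omega$. Then
\begin{equation}\label{can}
\nabla\eta_0=0,\qquad\nabla\omega_0=\eta_0\,\varpi,\qquad\varpi=\frac{du}{u(1-u)\theta^2}.
\end{equation}
In particular $\eta_0^2=v(\theta^2)$. The form $\varpi$ has residue $1$, so it is not exact, and the horizontal elements are the constant multiples of $\eta_0$. Hence $\phi\eta_0=\epsilon\eta_0$ with $\epsilon\in\Z_p$.

Write $\phi\omega_0=f\omega_0+g\eta_0$. Horizontality means that $df=0$ and $dg+f\varpi=\epsilon\varpi(u^p)$, where $\varpi(u^p)$ is the pullback. Taking residues gives $f=p\epsilon$. Then $dg$ has no pole, so $g\in\Z_p[[u]]$. The determinant gives $\epsilon^2=1$. \qed
\end{proof}

\begin{proposition}\label{key}
For $\mu_0,\mu_1$ as in (F3), put
\[
\delta_\nu(\mu_0,\mu_1)=\frac{v_{p\nu}(\mu_0)-\Phi(v_\nu(\mu_1))}{(p\nu)^3\,T_{p\nu}(\la_0)}.
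\]

a) If $\mu_1\equiv\mu_0^p\pmod p$, then $3\delta_\nu\in\cA(M_{\mu_0})$. Here the fibre is taken over the integers of any finite extension of $\Q_p$ containing $\mu_0,\mu_1$.

b) If $|\mu_1-\mu_0^p|\le\rho<1$, then $\delta_\nu$ is Lipschitz in $\nu$, with a constant that depends only on $p$ and $\rho$.
\end{proposition}

\begin{proof}
Put $n=p\nu$ and $\Delta_i=(v_n-\phi_iv_\nu)/(n^3\la T_n)\in M[1/p]$ for $i=0,1$. By (F3),
\[
\delta_\nu=\la_0\Delta_0(\mu_0)-\sum_{k\ge1}(\mu_1-\mu_0^p)^kB_k(\nu)(\mu_0).
\]
In view of Lemma \ref{taylor}, both parts follow once we show that $3\Delta_0\in\cA(M)$. From (F1) and the same lemma, we know that
\begin{equation}\label{cocycle}
3(\Delta_0-\Delta_1)=\frac3\la\sum_{k\ge1}(\sigma_1\mu-\sigma_0\mu)^kB_k\in\cA(M).
\end{equation}
By partial fractions, each element of $R[1/p]$ is the sum of a constant and its principal parts at $0,1,\infty$. We examine the coordinates of $\Delta_0$ in the basis $\omega^2,\omega\eta,\eta^2$ at these three points.

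At $\mu=0$, take $u=\mu$ and put $K=\frac{n+1}2$. Lemma \ref{cusp} and Clausen's formula give
\[
v_n-\phi_0v_\nu=-v\Bigl(\sum_{k\ge K}A_k\la^k\Bigr)+\phi_0\,v\Bigl(\sum_{k\ge(\nu+1)/2}A_k\la^k\Bigr).
\]
The last term is divisible by $u^{p(\nu+1)/2}$, and $p(\nu+1)/2>K$. Also $\la T_n=A_{K-1}\la^K$ and $A_K/A_{K-1}=n^3/(n+1)^3$. So $\Delta_0$ has no principal part at $0$, and its value there is
\begin{equation}\label{value}
\Delta_0(0)=-\frac1{(n+1)^3}\left(\eta^2-K\omega\eta+\tfrac12K^2\omega^2\right).
\end{equation}
These coordinates lie in $\cA(\Z_p)$.

At $\mu=1$, take $u=1-\mu$ and the basis $\omega,-\eta$. The same argument shows that $\Delta_1$ has no principal part at $1$.

At $\mu=\infty$, take $u=1/\mu$ and set $\sigma_0(\mu^{1/2})=\mu^{p/2}$. Direct differentiation shows that
\[
\tilde\omega=\mu^{1/2}\omega,\qquad\tilde\eta=\mu^{-1/2}\bigl(\eta+\tfrac{1-\mu}2\omega\bigr)
\]
satisfy \eqref{PF} in the variable $u$. By Lemma \ref{cusp}, $\phi_0$ preserves the $\Z_p[[u]]$-span $\tilde M$ of $\tilde\omega^2,\tilde\omega\tilde\eta,\tilde\eta^2$. By the uniqueness in \eqref{vS}, $v_\nu$ is given by the same formula in the new basis and variable, with $S=\mu S_\nu$. This function has a pole of order $\nu$. Hence $v_n$ and $\phi_0v_\nu$ lie in $u^{-n}\tilde M$. Since $\la T_n$ has a pole of order $n+1$, we get $\Delta_0\in u\tilde M[1/p]$. The module $u\tilde M$ is spanned by the quadratic monomials in $\omega$ and $u\eta+\frac{u-1}2\omega$. So $\Delta_0$ has no principal part at $\infty$.

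Therefore $\Delta_0=\Delta_0(0)+\Pi-\Pi(0)$, where $\Pi$ is the principal part of $\Delta_0-\Delta_1$ at $1$. Taking this principal part, and evaluating it at $0$, are $\Z_p$-linear operations that preserve integrality. Now \eqref{cocycle} and \eqref{value} give $3\Delta_0\in\cA(M)$. \qed
\end{proof}

\section{Supercongruences}

For $C\subset\widehat L_\mu$ of order $p^r$ and an odd multiple $n$ of $p^r$, define the normalized error
\[
\cR_n(C)=\frac{S_n(\la)-\gamma_CS_{n/p^r}(\la_C)}{n^3T_n(\la)}.
\]
The reduction of $\pi_C$ is purely inseparable and fixes $(0,0)$ and $(1,0)$. So it is the $p^r$-power Frobenius up to sign, and $|\mu_C-\mu^{p^r}|<1$.

If $r=1$, then $\Phi=\pm\pi_C^*$ by (F3). Since $\pi_C^*$ multiplies $\omega\wedge\eta$ by $p$, it sends $\eta$ to $(p/\kappa_C)\eta$ plus a multiple of $\omega$. Therefore
\begin{equation}\label{coord}
\cR_{p\nu}(C)\text{ is the $\eta^2$-coordinate of }\delta_\nu(\mu,\mu_C).
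\end{equation}
We compute the limit of $\cR_n(C)$ at the cusp, and then continue it analytically into the supersingular annuli, as is done for overconvergent eigenforms in \cite{Buzzard}.

\begin{proposition}\label{limit}
Let $C\subset\widehat L_\mu$ have order $p$. Then $\cR_n(C)=\cL_C+O(|n|)$, where $|n|$ is the $p$-adic absolute value. Moreover, for every torsion point $Q$ of $\widehat L_\mu$,
\begin{equation}\label{dist}
\frac\la p\sum_{P\in C}\Lambda(Q+P)=\cL_C+\frac{\gamma_C\,\varrho_0(\la,\la_C)}{p^3}\;\la_C\,\Lambda(\pi_CQ),
\end{equation}
where the last $\Lambda$ is that of $L_{\mu_C}$.
\end{proposition}

\begin{proof}
Let $Y$ be the rigid analytic curve of pairs $(\mu,C)$, with $\la$ a unit and $C\subset\widehat L_\mu$ of order $p$. The modular curve classifying all subgroups of order $p$ reduces to two copies of the $\mu$-line, which cross at the supersingular points \cite[\S13.4]{KM}. The curve $Y$ consists of the points reducing to the copy on which $C$ is the kernel of Frobenius. It is thus the ordinary locus with an open annulus attached at each supersingular class, and it is smooth and connected; see also \cite{Buzzard}.

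On any affinoid of $Y$, the maximum principle bounds $|\mu_C-\mu^p|$ and the $|t(P)|$, $P\in C$, by some $\rho<1$. Hence $\cL_C$ and $\varrho_0(\la,\la_C)$ are analytic on $Y$. By \eqref{coord} and Proposition \ref{key} b), $\cR_n=\cR_0+O(|n|)$ uniformly on affinoids, for an analytic function $\cR_0$ on $Y$. We claim that $\cR_0=\cL_C$ and that
\begin{equation}\label{tdist}
\frac\la p\sum_{P\in C}t(Q+P)=\varrho_0(\la,\la_C)\,\frac{\kappa_C}p\,\la_C\,t(\pi_CQ)\qquad(Q\in\widehat L_\mu).
\end{equation}
On both sides of \eqref{tdist}, the Taylor coefficients in $z(Q)$ are analytic on $Y$. By connectedness, it suffices to prove the two claims on the ordinary locus.

Put $h=P_{(p-1)/2}(\xi)$, which reduces to the Hasse invariant up to sign. The integral functions on the ordinary locus form the $p$-adic completion of $R[1/h]$. Expansion at $\mu=0$ embeds this ring in $\cE$, injectively modulo every power of $p$. So we may compute with $q$-expansions.

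Let $q$ be Jacobi's nome, so that $\mu=16q+\cdots$ and $\sqrt\la=8q^{1/2}+\cdots$ have integer coefficients, and $D:=q\frac d{dq}=\theta^2\partial$. With $\zeta=z/\theta$, the Fourier series of $\operatorname{sd}$ \cite[\S22.11]{DLMF} is
\begin{equation}\label{fourier}
\sqrt\la\,\theta\,t=8\sum_{d,l\ge1}\chi(dl)\,q^{dl/2}\sin d\zeta .
\end{equation}
In particular, for odd $k$,
\begin{equation}\label{ek}
\sqrt\la\,\theta^{k+1}e_k=8\,\chi(k)\sum_{d,l\ge1}\chi(dl)\,d^kq^{dl/2}.
\end{equation}
As a series in $w-1$, where $w=e^{i\zeta}$, formula \eqref{fourier} is Tate's isomorphism from $\widehat{\mathbb G}_m$ to $\widehat L_\mu$ over $\Z_p[i][[q]]$. Under it, $C=\{w^p=1\}$ and $\pm\pi_C$ is the map $(q,w)\mapsto(q^p,w^p)$. Marking the substitution $q\mapsto q^p$ by a prime, we have
\[
\la_C=\la',\qquad\kappa_C=\pm\frac{p\theta'}\theta,\qquad\gamma_C=\frac{\theta^2}{\theta'^2},\qquad\varrho_0=\chi(p)\frac{\sqrt\la}{\sqrt{\la'}}.
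\]
The last formula uses $\sqrt{\la'}\equiv(\sqrt\la)^p\pmod p$.

Averaging \eqref{fourier} over translates by $C$ keeps the terms with $p\mid d$. Their sum is $\chi(p)$ times the right side of \eqref{fourier} at $(q^p,w^p)$. This proves \eqref{tdist}.

Integrating \eqref{fourier} three times gives
\[
\sqrt\la\,\theta^{-2}\Lambda=8\sum_{d,l\ge1}\chi(dl)\,\frac{q^{dl/2}}{d^3}\Bigl(\cos d\zeta-1+\frac{d^2\zeta^2}2\Bigr).
\]
On $C$ we have $\zeta=-i\log w=0$. The average of $\cos d\zeta=\frac12(w^d+w^{-d})$ over $C$ is $1$ if $p\mid d$ and $0$ otherwise. Hence
\begin{equation}\label{Eis}
\cL_C=-8\sqrt\la\,\theta^2\sum_{\substack{d,l\ge1\\ p\nmid d}}\chi(dl)\,d^{-3}q^{dl/2}.
\end{equation}

To find $\cR_0$, put $g=\sum\chi(dl)\,l^3q^{dl/2}$. By \eqref{ek}, $8g=\sqrt\la\,\xi\theta^4$. In the basis \eqref{can}, the $\eta_0^2$-coordinate of $v(S)$ is $S/\theta^2$, and $\nabla_Dv(S)=\frac12D^3(S/\theta^2)\,\omega_0^2$. So \eqref{tele} becomes
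\[
D^3(S_n/\theta^2)=-n^3\sqrt\la\,T_n\,g .
\]
Let $Z_n=\cR_n/(\sqrt\la\,\theta^2)$, so that $n^3\sqrt\la\,T_nZ_n=S_n/\theta^2-(S_{n/p}/\theta^2)'$. The function $\sqrt\la\,T_n$ is a constant multiple of $\la^{n/2}$. Applying $D^3$, we obtain
\[
\Bigl(D+\frac n2\,\frac{D\la}\la\Bigr)^3Z_n=-g+\frac{\sqrt{\la'}}{\sqrt\la}\,\varrho_{n/p}(\la,\la')\,g' .
\]
Let $n\to0$ $p$-adically. Since $D$ is continuous,
\[
D^3Z_0=-g+\chi(p)g'=-\sum_{\substack{d,l\ge1\\ p\nmid d}}\chi(dl)\,l^3q^{dl/2}.
\]
Only odd powers of $q^{1/2}$ occur in $Z_0$, so $Z_0$ is found by dividing each term by $(dl/2)^3$. Comparison with \eqref{Eis} gives $\cR_0=\cL_C$. Both claims now hold on all of $Y$.

Finally, we have $z(\pi_CQ)=\kappa_Cz(Q)$ and $\gamma_C/p^3=1/(p\kappa_C^2)$. By \eqref{tdist}, the difference of the two sides of \eqref{dist}, as a power series in $t(Q)$, is killed by $d^3/dz^3$. It is therefore a polynomial in $z(Q)$, and it vanishes at $Q=0$. As $z$ vanishes at torsion points, \eqref{dist} follows. \qed
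\end{proof}

\begin{pog}
We show that $\cR_n(C)=\cL_C+O(|n|)$ by induction on $r$. The case $r=0$ is trivial, and $r=1$ is Proposition \ref{limit}. For $r>1$, choose $C_1\subset C$ of order $p$ and let $C_2=\pi_{C_1}(C)$. Then $\pi_C=\pm\pi_{C_2}\pi_{C_1}$ and $\gamma_C=\gamma_{C_1}\gamma_{C_2}$, so
\[
\cR_n(C)=\cR_n(C_1)+\frac{\gamma_{C_1}\,\varrho_{n/p}(\la,\la_{C_1})}{p^3}\,\cR_{n/p}(C_2).
\]
Averaging \eqref{dist} for $C_1$ over $Q\in C$ gives
\[
\cL_C=\cL_{C_1}+\frac{\gamma_{C_1}\,\varrho_0(\la,\la_{C_1})}{p^3}\,\cL_{C_2}.
\]
Since $\varrho_{n/p}=\varrho_0+O(|n|)$, the induction is complete. Multiplying by $n^3T_n(\la)$, with $T_n(\la)\in\cO$, gives the theorem. \qed
\end{pog}

Now let $W$ be the ring of integers of a finite unramified extension of $\Q_p$, with Frobenius automorphism $x\mapsto x^\sigma$.

\begin{theorem}\label{exact}
Let $\mu\in W$ with $\la$ a unit. Let $C=\widehat L_\mu[p]$ have order $p^r$, so that $r=1$ in the ordinary case and $r=2$ in the supersingular case. There is a power series $f$ with $3p^{r-1}f\in\cA(W)$ and $f(0)=\cL_C$ such that
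\[
S_n(\la)=\gamma_C\,S_{n/p^r}(\la_C)+n^3\,T_n(\la)\,f(n/p^r)
\]
for every odd multiple $n$ of $p^r$. If $r=2$, then $\la_C=\la$ and $\gamma_C=p^2$. If $r=1$ and $L_\mu$ has CM, then $\la_C=\la^\sigma$.
\end{theorem}

\begin{proof}
Once $f$ is constructed, its value at zero is $\lim\cR_n(C)=\cL_C$.

Let $r=1$. The group $C$ is Galois stable, so $\mu_C\in W$ and $\mu_C\equiv\mu^p\pmod p$. The series $f$ is given by \eqref{coord} and Proposition \ref{key} a). If $L_\mu$ has CM, its Serre--Tate parameter is a root of unity in $1+pW(\overline{\mathbb F}_p)$, and so equals $1$ \cite{KatzST}. Thus $L_\mu$ is the canonical lift of its reduction. Frobenius then lifts to an isogeny $L_\mu\to L_{\mu^\sigma}$, whence $\mu_C=\mu^\sigma$.

Let $r=2$. Then $\pi_C=\pm[p]$, so $\mu_C=\mu$, $\gamma_C=p^2$ and $\mu^{p^2}\equiv\mu\pmod p$. Put $\mu_1=\mu^\sigma$. By (F3) we have maps $\Phi:H_{\mu_1}\to H_\mu$ and $\Phi':H_\mu\to H_{\mu_1}$, whose composites in either order are $\pm p$. For $n=p^2\nu$ we get
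\begin{equation}\label{two}
U_n:=\frac{v_n(\mu)-p^2v_\nu(\mu)}{n^3T_n(\la)}=\delta_{p\nu}(\mu,\mu_1)+\frac{\varrho_{p\nu}(\la,\la_1)}{p^3}\,\Phi\,\delta_\nu(\mu_1,\mu).
\end{equation}
The Hasse invariant vanishes, so (F1) gives $\Phi H_{\mu_1}\subset W\omega+pW\eta$. Therefore
\begin{equation}\label{lattice}
\Phi M_{\mu_1}\subset W\omega^2+pW\omega\eta+p^2W\eta^2 .
\end{equation}
By Proposition \ref{key} a), the $\eta^2$-coordinate of $3pU_n$ lies in $\cA(W)$. This coordinate is $3p\cR_n(C)$. \qed
\end{proof}

\begin{pot}
Good reduction implies that the $2$-torsion of $E_\la$ is unramified, so $\mu$ lies in some $W$. We have seen that $\la$ is a unit. Theorem \ref{exact} gives
\[
\cL_p(\la)\in\frac1{3p^{r-1}}W,\qquad \cR_n(C)\equiv\cL_p(\la)\pmod{\frac n{3p^{2r-2}}W}.
\]
For $r=1$, formula \eqref{Eis} shows that $\cL_p(\la)$ is integral even when $p=3$.

It remains to check that $\gamma_C=\gamma_{p,\la}$ when $r=1$. Frobenius lifts to an endomorphism $\pi$ of $E_\la$, which multiplies invariant differentials by $p/\alpha_{p,\la}$. This settles the case $\la=1$. Otherwise $\xi$ is a unit, since the canonical lift is unique and $L_{1/2}$ has CM. The substitution $x\mapsto\mu-\frac\xi2(x-1)$ defines an isomorphism $\iota_\xi:E_\la\to L_\mu$. It sends $(1/\xi,0)$ to $(0,0)$ and $(-1/\xi,0)$ to $(1,0)$, and it pulls $\omega^2$ back to $-\frac2\xi(dx/2y)^2$. Hence $\pi_C=\pm\iota_{\xi^\sigma}\,\pi\,\iota_\xi^{-1}$, and
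\[
\gamma_C=\frac{\xi^\sigma}\xi\,\alpha_{p,\la}^2=\left(\frac{1-\la}p\right)\alpha_{p,\la}^2 .
\]
In both cases $\cR_n(C)$ lies in $\Q_p$, and so does its limit $\cL_p(\la)$. \qed
\end{pot}

\section{Corollaries}\label{corollaries}

At ordinary primes, the polynomials $e_k$ give the correction term to any precision.

\begin{lemma}\label{kummer}
Let $p\ge5$, $j\ge0$ and $k=(p-1)p^j-3$. If $L_\mu$ has good ordinary reduction, then
\[
\cL_p(\la)\equiv-\chi(p)\,\la\,\frac{e_k(\xi)}{P_{\frac{p-1}2}(\xi)^{p^j}}\pmod{p^{j+1}}.
\]
\end{lemma}

\begin{proof}
It suffices to compare $q$-expansions. Modulo $p^{j+1}$, we have $d^k\equiv d^{-3}$ if $p\nmid d$, and $d^k\equiv0$ otherwise. Also $\chi(k)=\chi(p)$. So \eqref{ek} and \eqref{Eis} give $\cL_C\equiv-\chi(p)\la\,\theta^{k+3}e_k$. Lucas's congruence gives $\theta\equiv h\theta^p\pmod p$, where $h=P_{(p-1)/2}(\xi)$. Hence $\theta^{k+3}\equiv h^{-p^j}\pmod{p^{j+1}}$. \qed
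\end{proof}

\begin{poc}
Take $n=p$ in Theorem \ref{main} a) and $j=0$ in Lemma \ref{kummer}. Since $T_p(\la)\equiv\chi(p)\la^{(p-1)/2}\pmod p$, Corollary \ref{modp4} follows. For $\la=64$ the $j$-invariant is $-3375$, the CM field is $\Q(\sqrt{-7})$, and $\gamma=\gamma_{p,64}=(x\pm y\sqrt{-7})^2$. Thus $\gamma=a_p-p^2/\gamma\equiv a_p-p^2/a_p\pmod{p^4}$. \qed
\end{poc}

We next show that the correction term is needed. Each ordinary $\overline\mu\in\overline{\mathbb F}_p$ has exactly one unramified CM lift, its canonical lift. So part a) below concerns infinitely many CM values for each $p$.

\begin{corollary}\label{sharp}
Let $p\ge5$.

a) Among the CM values $\la$ for which $\mu$ is unramified and $L_\mu$ is ordinary, all but at most $(p-5)/4$ satisfy
\[
\ord\bigl(S_{p^s}(\la)-\gamma_CS_{p^{s-1}}(\la^\sigma)\bigr)=3s\qquad\text{for every }s\ge1,
\]
where $C=\widehat L_\mu[p]$. There are no exceptions for $p=5,7,11$.

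b) Let $\mu\in W$ be supersingular, with $\la$ and $\xi$ units. For $u\in W$ outside at most three classes modulo $p$, the parameter $\mu+pu$ satisfies $\ord(S_{p^s}-p^2S_{p^{s-2}})=3s-1$ for every $s\ge2$.
\end{corollary}

\begin{proof}
a) By Theorem \ref{exact} and Lemma \ref{kummer}, the equality holds unless $e_{p-4}(\xi)\equiv0\pmod p$. The equation $d^2t/dz^2=-\xi t-\frac\la2t^3$ shows that $e_{2i+1}$ is a polynomial in $\xi$ of degree at most $i$, with the parity of $i$ and with value $(-1)^i$ at $\xi=1$. So $e_{p-4}$ is a polynomial in $\la$ of degree at most $(p-5)/4$ that is nonzero modulo $p$, multiplied by $\xi$ if $p\equiv3\pmod4$. In the latter case $\xi\equiv0$ is supersingular. The values $\la$ under consideration have distinct residues, which gives the bound. The last assertion follows from $e_1=1$, $e_3=-\xi$ and $e_7\equiv-\xi^3\pmod{11}$.

b) By Theorem \ref{exact} it suffices to treat $s=2$. Regard $G=S_{p^2}-p^2$ as a polynomial in the Legendre parameter. By \eqref{two} and \eqref{lattice}, the values at $\mu$ of $G$ and its first two derivatives are divisible by $p^5$, $p^4$ and $p^3$ respectively. By \eqref{ODE} and \eqref{tele},
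\[
\partial^3G-\tfrac\la4\partial G-\tfrac{\xi\la}8G=\tfrac{\xi\la}8\,(p^2-p^6T_{p^2}).
\]
So the third derivative at $\mu$ is $p^2$ times a unit, and all higher derivatives there are divisible by $p^2$. By Taylor's formula, $p^{-5}G(\mu+pu)$ reduces modulo $p$ to a polynomial in $u$ of degree exactly three. \qed
\end{proof}

Theorem \ref{main} b) starts at $s=2$. The case $s=1$ involves a $p$-adic period. Let $p\ge5$ and $\la$ be as in that statement, so that $\mu^\sigma$ is $\mu$ or $1-\mu$. Using the Frobenius map $\Phi':H_\mu\to H_{\mu^\sigma}$, define $\Omega$ and $\beta$ by
\[
\Phi'\omega\equiv p\,\Omega\,\eta,\qquad\Phi'\eta\equiv p\,\Omega\,\beta\,\eta\pmod{W\omega}.
\]
We have $\Phi'\omega\in pH_{\mu^\sigma}$, $\Phi'\eta\in W\omega+pW\eta$ and $\det\Phi'=p$. So $\Omega$ is a unit and $\beta\in W$. The map $\Phi'$ respects the CM eigenlines and sends $\eta-\beta\omega$ to a multiple of $\omega$. Hence $\eta-\beta\omega$ is the second CM eigenvector, and $\beta$ is algebraic.

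\begin{corollary}
In this situation, $\cL_p$ is an analytic function on the disc $\mu+p\cO$, and
\[
S_p(\la)\equiv p^2\,\Omega^2\Bigl(\beta^2-\frac\la{16}+\frac{p^4}2\,(\partial^2\cL_p)(\mu)\Bigr)\pmod{p^4}.
\]
\end{corollary}

\begin{proof}
Let $x_0,x_1,x_2$ be the coordinates of $v_{p^2}(\mu)$ with respect to $\eta^2,\omega\eta,\omega^2$. By Proposition \ref{key} a), $v_{p^2}(\mu)\equiv\Phi v_p(\mu^\sigma)\pmod{p^6}$. Applying $\Phi'$, taking $\eta^2$-coordinates and dividing by $p^2$, we get
\[
S_p(\la)\equiv\Omega^2(\beta^2x_0+\beta x_1+x_2)\pmod{p^6}.
\]

Formula \eqref{two} remains valid, with the same $\mu_1$, when $\mu$ moves in the disc $\mu+p\cO$. So the rational functions $\cR_n=\cR_n(\widehat L_\mu[p])$ converge to $\cL_p$ uniformly on this disc, and their derivatives converge too.

By \eqref{two} and \eqref{lattice}, $U_n$ is congruent modulo $p^{-2}M_\mu$ to an element of $p^{-3}W\omega^2$ that does not depend on $n$. On the other hand, $U_n=T_n^{-1}v(T_n\cR_n)$. By \eqref{vS}, $\cR_n$ and $\partial\cR_n$ therefore lie in $p^{-2}W$, and $U_n\equiv\frac12(\partial^2\cR_n)\omega^2$. Letting $n\to0$ gives $U_{p^2}\equiv\frac12(\partial^2\cL_p)\omega^2\pmod{p^{-2}M_\mu}$. To finish, use $v_{p^2}=p^2v_1+p^6T_{p^2}U_{p^2}$, together with $v_1=\eta^2-\frac\la{16}\omega^2$ and $T_{p^2}(\la)\equiv1\pmod p$. \qed
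\end{proof}

Two questions are left open. We have not shown that $\cL_p(\la)\ne0$ for every CM value and every prime. We also have no closed form for the higher coefficients of the series $f$ in Theorem \ref{exact}.

\begin{thebibliography}{99}

\bibitem{BKT} K. Bannai, S. Kobayashi, T. Tsuji, On the de Rham and $p$-adic realizations of the elliptic polylogarithm for CM elliptic curves, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010), 185--234.

\bibitem{BO} P. Berthelot, A. Ogus, $F$-isocrystals and de Rham cohomology I, Invent. Math. 72 (1983), 159--199.

\bibitem{Beukers} F. Beukers, Supercongruences using modular forms, arXiv:2403.03301.

\bibitem{Buzzard} K. Buzzard, Analytic continuation of overconvergent eigenforms, J. Amer. Math. Soc. 16 (2003), 29--55.

\bibitem{Coleman} R. Coleman, Dilogarithms, regulators and $p$-adic $L$-functions, Invent. Math. 69 (1982), 171--208.

\bibitem{CvH} M. J. Coster, L. Van Hamme, Supercongruences of Atkin and Swinnerton-Dyer type for Legendre polynomials, J. Number Theory 38 (1991), 265--286.

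\bibitem{Dwork} B. Dwork, $p$-adic cycles, Publ. Math. IH\'ES 37 (1969), 27--115.

\bibitem{KatzDwork} N. Katz, Travaux de Dwork, S\'eminaire Bourbaki, Exp. 409, Lecture Notes in Math. 317, Springer, 1973, 167--200.

\bibitem{KatzEis} N. Katz, $p$-adic interpolation of real analytic Eisenstein series, Ann. of Math. 104 (1976), 459--571.

\bibitem{KatzST} N. Katz, Serre--Tate local moduli, Lecture Notes in Math. 868, Springer, 1981, 138--202.

\bibitem{KM} N. Katz, B. Mazur, Arithmetic Moduli of Elliptic Curves, Princeton University Press, 1985.

\bibitem{KLMSY} J. Kibelbek, L. Long, K. Moss, B. Sheller, H. Yuan, Supercongruences and complex multiplication, arXiv:1210.4489; J. Number Theory 164 (2016), 166--178.

\bibitem{LR} L. Long, R. Ramakrishna, Some supercongruences occurring in truncated hypergeometric series, Adv. Math. 290 (2016), 773--808.

\bibitem{MPM} V. Men\dj u\v si\'c, S. Pineda Montoya, Integral difference quotients and cubic Fricke supercongruences, arXiv:2612.30971.

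\bibitem{Ogus} A. Ogus, $F$-isocrystals and de Rham cohomology II: Convergent isocrystals, Duke Math. J. 51 (1984), 765--850.

\bibitem{DLMF} F. W. J. Olver et al. (eds.), NIST Handbook of Mathematical Functions, Cambridge University Press, 2010.

\bibitem{PM} S. Pineda Montoya, Quadratic supercongruences for total-degree truncations of factorial-ratio series, arXiv:2612.14385.

\bibitem{SunYe} Z.-H. Sun, D. Ye, Supercongruences via Beukers' method, arXiv:2408.09776.

\bibitem{ZWSun} Z.-W. Sun, A refinement of a congruence result by van Hamme and Mortenson, Illinois J. Math. 56 (2012), 967--979.

\bibitem{Swisher} H. Swisher, On the supercongruence conjectures of van Hamme, Res. Math. Sci. 2 (2015), Art. 18.

\end{thebibliography}

\end{document}
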